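\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\mathfrak{sl}}_2}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\la}{\lambda}
\nc{\om}{\omega}
\nc{\ve}{\varepsilon}
\nc{\ch}{\operatorname{ch}}
\nc{\Tr}{\operatorname{Tr}}
\nc{\bra}{\langle}
\nc{\ket}{\rangle}
\nc{\T}{\otimes}
\nc{\bm}{{\bf m}}
\nc{\bs}{{\bf s}}
\nc{\bu}{{\bf u}}
\nc{\bv}{{\bf v}}
\nc{\be}{{\bf e}}
\nc{\wt}{\widetilde}
\nc{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[The $q$-Pascal rule and $\slth$ cosets]
{The $q$-Pascal rule and $\slth$ cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

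\begin{abstract}
We give a short proof of E.~Feigin's theorem that the $\slth$ coset branching
functions are limits of restricted Kostka polynomials, and of the accompanying
bosonic and fermionic formulas, for all levels and all highest weights. One
application of the $q$-Pascal rule reduces the problem to tensor products of
level one modules, which are decomposed by means of $q$-Hermite polynomials.
From representation theory we need only complete reducibility and the
classical character formulas.
\end{abstract}
\maketitle

\section*{Introduction}
Let $L_{i,k}$, $0\le i\le k$, denote the irreducible integrable module of level
$k$ and highest weight $i$ over
$$\slth=\slt\T\C[t,t^{-1}]\oplus\C K\oplus\C d,\qquad [d,x\T t^n]=-n\,x\T t^n,$$
normalized so that $d$ kills the highest weight vector. Fix $k_1,k_2\ge1$ and
put $k=k_1+k_2$. Over the derived algebra of $\slth$ we have
$$L_{i_1,k_1}\T L_{i_2,k_2}=\bigoplus_{j=0}^k C^j_{i_1,i_2}\T L_{j,k},$$
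and the branching functions are the series
$b^j_{i_1,i_2}(q)=\Tr q^d|_{C^j_{i_1,i_2}}$. The character of $C^j_{i_1,i_2}$
with respect to the coset Virasoro algebra (see \cite{GKO}) is
$$c^j_{i_1,i_2}(q)=q^{\triangle_{i_1,k_1}+\triangle_{i_2,k_2}-\triangle_{j,k}}\,
b^j_{i_1,i_2}(q),\qquad \triangle_{i,k}=\frac{i(i+2)}{4(k+2)}.$$

E.~Feigin \cite{F1} proved three formulas for these functions:
\begin{align}
b^j_{i_1,i_2}(q)&=\lim_{N\to\infty}\wt K^{(k)}_{j,\bm(N)}(q)\tag{K}\label{K}\\
&=\sum_{p\in\Z}q^{-(k+2)p^2-(j+1)p}
\Bigl(\ch_qL_{i_1,k_1}^{2(k+2)p+j-i_2}-\ch_qL_{i_1,k_1}^{2(k+2)p+j+i_2+2}\Bigr)
\tag{B}\label{B}\\
&=q^{\gamma}\sum_{\bs}\frac{q^{\bs B\bs+\bu\bs}}{(q)_{n(\bs)}}
\prod_{a\ne k_1}\bin{(C\bs+\bv)_a+s_a}{s_a}.\tag{F}\label{F}
\end{align}
Here $\wt K^{(k)}_{j,\bm(N)}$ is the level $k$ restricted Kostka polynomial
attached to the weights $i_1,k_1,\ldots,k_1,k_1+i_2$, with $k_1$ repeated
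$2N-1$ times, and $L^n_{i,k}$ is the subspace of $\slt$-weight $n$. The
ingredients of \eqref{F} are listed in Theorem \ref{ferm}. The purpose of this
paper is to prove all three formulas by elementary means.

Bosonic formulas such as \eqref{B} go back to \cite{BNY,DJKMO,KMQ,R}, and it is
well known that they follow from the Weyl--Kac formula (see \cite{KW}, and also
\cite{F2}). The difficulty is in \eqref{K} and \eqref{F}. In \cite{F1} the
tensor product is exhausted by infinite fusion products, whose construction and
decomposition are the subjects of \cite{FF1} and \cite{FF2}. Earlier, Schilling
\cite{S} had obtained fermionic formulas for all $\slth$ branching functions.
She verified the recursions for the RSOS configuration sums of \cite{DJKMO},
using the telescopic expansions of Berkovich \cite{Be}. Schilling and Shimozono
\cite{SS} treated certain branching functions of type $A$ through crystals and
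rigged configurations. The work closest to ours is that of Schilling and
Warnaar \cite{SW}. They let all the finitization parameters $m_a$ vary and use
a three-term recursion in these parameters. As initial conditions they take
previously known polynomial identities for the Virasoro minimal models.

We use the same recursion, but impose the boundary condition where all the
$m_a$ are infinite. Consider the sum
$\sum_j\wt K^{(k)}_{j,\bm}(q)\ch L_{j,k}$, suitably normalized. We show that for
$m_{k_1}\to\infty$ it splits into the product of two sums of the same kind, of
levels $k_1$ and $k_2$ (Theorem \ref{main}). Both sides of this identity obey
the recursion, which is just the $q$-Pascal rule. One of its three terms
carries a positive power of $q$, so a solution is determined by its limit at
infinity. In this limit both sides become the same product of $k$ level one
characters. Formula \eqref{K} is a special case of the splitting, and \eqref{F}
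is \eqref{K} in other variables. No fusion products, paths or finite
boson--fermion identities are needed. The argument concerns characters, and
does not produce the filtration by submodules which is the tool of \cite{F1}.

Besides the recursion, we borrow two ideas. The decomposition of products of
level one characters by iterated expansion in $q$-Hermite polynomials is due to
Cherednik and B.~Feigin \cite{CF} (see \cite{CK} for nonsymmetric versions). We
prove directly the rank one statement that we need. The determination of
$q$-series from a recursion and their behaviour at infinity is familiar from
proofs of the Rogers--Ramanujan identities, for example \cite{AB}. We also
mention that limits in which fermionic sums break into sums of smaller levels
are studied in \cite[Section 4.4]{HKOTT}.

The plan of the paper is as follows.

Section 1 lists the classical facts that we use and defines the restricted
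Kostka polynomials.

In Section 2 we prove the splitting theorem and \eqref{K}. Formula \eqref{B} is
obtained in Section 3, and formula \eqref{F} in Section 4.

\section{Preliminaries}
\subsection{$q$-binomial coefficients}
Limits and infinite sums are taken in the $q$-adic topology of the ring
$R=\Z[z,z^{-1}][[q^{1/4}]]$. An element of $R$ is called symmetric if it is
invariant under $z\mapsto z^{-1}$. We put $(q)_n=(1-q)\cdots(1-q^n)$ for
$n\ge0$, and $1/(q)_n=0$ for $n<0$. The coefficient $\bin nr$ equals
$(q)_n/((q)_r(q)_{n-r})$ if $0\le r\le n$, and is zero otherwise. For each
$r\in\Z$ it tends to $1/(q)_r$ as $n\to\infty$.

We use the $q$-Pascal rules, the $q$-binomial theorem and the Durfee rectangle
identity (see \cite[Chapters 2, 3]{A}). For $n\ge0$ and $r,c\in\Z$ they read
\begin{gather}
\bin{n+1}{r}=\bin nr+q^{n+1-r}\bin n{r-1}=q^r\bin nr+\bin n{r-1},
\label{pascal}\\
\sum_{r=0}^n(-w)^rq^{r(r-1)/2}\bin nr=\prod_{i=0}^{n-1}(1-wq^i),\label{qbin}\\
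\sum_{u-v=c}\frac{q^{uv}}{(q)_u(q)_v}=\frac1{(q)_\infty}.\label{durfee}
\end{gather}

\subsection{Characters of $\slth$}
Let $\ch_qL^n_{j,k}$ be the trace of $q^d$ on $L^n_{j,k}$, and let
$\chi_{j,k}=\sum_nz^n\ch_qL^n_{j,k}\in R$. We take four facts from
\cite[Chapters 10, 12]{Kac}. First, by complete reducibility, a product of
characters whose levels add up to $k$ is a $\Z[[q]]$-linear combination of
$\chi_{0,k},\ldots,\chi_{k,k}$. Second, the Weyl--Kac formula states that
\begin{equation}\label{WK}
D\chi_{j,k}=\sum_{p\in\Z}q^{(k+2)p^2+(j+1)p}
\bigl(z^{j+2(k+2)p}-z^{-j-2-2(k+2)p}\bigr),
\end{equation}
where $D=\sum_{r\in\Z}(-1)^rq^{r(r-1)/2}z^{-2r}$. Third, invariance under the
translations in the Weyl group gives
\begin{equation}\label{transl}
\ch_qL_{j,k}^{n+2pk}=q^{p(pk+n)}\ch_qL^n_{j,k},\qquad p\in\Z.
\end{equation}
Fourth, the level one characters are given by $\chi_{0,1}=\theta_0$ and
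$q^{1/4}\chi_{1,1}=\theta_1$, where
$$\theta_\ve=\frac1{(q)_\infty}\sum_{c\in\ve+2\Z}q^{c^2/4}z^c,\qquad \ve\in\Z.$$

For $f\in R$ we denote by $\bra f\ket$ the coefficient of $z^0$ in $Df$. Among
the powers $z^0,\ldots,z^k$, only $z^j$ occurs in \eqref{WK}, and its
coefficient is $1$. Hence
\begin{equation}\label{coef}
f=\sum_{j=0}^kc_j(q)\chi_{j,k}\quad\Longrightarrow\quad c_j(q)=\bra z^{-j}f\ket.
\end{equation}
The series $zD$ changes sign under $z\mapsto z^{-1}$ (replace $r$ by $1-r$), so
\begin{equation}\label{anti}
\bra zf\ket=0\quad\text{for symmetric }f.
\end{equation}

\subsection{Restricted Kostka polynomials}\label{kostka}
Let $k\ge1$, $0\le j\le k$ and $\bm\in\Z_{\ge0}^k$. Put
$$A=(\min(a,b))_{a,b=1}^k,\quad \nu_a=\max(0,a-k+j),\quad
|\bm|=\sum_a am_a,\quad \la_a=m_a+\cdots+m_k,$$
and let $p(\bm)$ be the number of odd $\la_a$. The restricted Kostka
polynomials of \cite{FJKLM}, in the reversed normalization of \cite{FF2,F1}, are
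\begin{equation}\label{def}
\wt K^{(k)}_{j,\bm}(q)=q^{-p(\bm)/4}
\sum_{\substack{\bs\in\Z^k_{\ge0}\\ 2|\bs|=|\bm|-j}}
q^{(\frac\bm2-\bs)A(\frac\bm2-\bs)}\prod_{a=1}^k\bin{P_a+s_a}{s_a},
\end{equation}
where $P_a=(A(\bm-2\bs))_a-\nu_a$. We take \eqref{def} as the definition and
assume nothing else about these polynomials.

It is convenient to replace $\bm$ by $\la$, which runs over
$$\Lambda_k=\{\la\in\Z^k:\ \la_1\ge\cdots\ge\la_k\ge0\}.$$
The unit vector $\bm=\be_a$ corresponds to $\la=\om_a=\be_1+\cdots+\be_a$. We
set $\be_0=\om_0=0$. We also replace $\bs$ by the vector with coordinates
$x_a=\la_a-2(s_a+\cdots+s_k)$. This identifies the set of all $\bs\in\Z^k$
satisfying $2|\bs|=|\bm|-j$ with
$$X_j(\la)=\{x\in\la+2\Z^k:\ x_1+\cdots+x_k=j\}.$$
The quadratic form in \eqref{def} becomes $\|x\|^2/4=\sum_ax_a^2/4$, and
$P_a=x_1+\cdots+x_a-\nu_a$. Thus $P_0=P_k=0$ and
\begin{equation}\label{xP}
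x_a=P_a-P_{a-1}+\eta_a\quad(1\le a\le k),\qquad
2s_a=m_a-x_a+x_{a+1}\quad(1\le a<k),
\end{equation}
where $\eta_a=\nu_a-\nu_{a-1}$ is $0$ for $a\le k-j$ and $1$ for $a>k-j$.

If $P_{k-1}\ge0$, then $x_k\le1$, so the integer $s_k=(\la_k-x_k)/2$ is
nonnegative and the last factor in \eqref{def} equals $1$. Therefore
$q^{p(\bm)/4}\wt K^{(k)}_{j,\bm}$ is equal to
\begin{equation}\label{Fj}
F_j(\la)=\sum_{x\in X_j(\la)}q^{\|x\|^2/4}\prod_{a=1}^{k-1}\bin{P_a+s_a}{P_a}.
\end{equation}
Our main object is
$$\Phi_k(\la)=\sum_{j=0}^kF_j(\la)\chi_{j,k}\in R,\qquad\la\in\Lambda_k.$$

Adding $2\om_a$ to $\la$ does not change the set $X_j(\la)$. For a fixed $x$ it
increases $s_a$ by one, and preserves the other $s_b$ and all the $P_b$. In
particular,
\begin{equation}\label{period}
\Phi_k(\la+2\om_k)=\Phi_k(\la).
\end{equation}
Only finitely many $x$ have $\|x\|^2$ below a given bound, so limits in
\eqref{Fj} can be taken term by term. Thus, for $a<k$, adding $2N\om_a$ to
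$\la$ and letting $N\to\infty$ replaces the $a$-th binomial by $1/(q)_{P_a}$.
This can be done for several indices $a$, simultaneously or in succession.

\section{Limits of Kostka polynomials}
\subsection{The recursion}
We first observe that the irreducible characters are among the values of
$\Phi_k$.

\begin{lem}\label{init}
$\Phi_k(\om_i)=q^{i/4}\chi_{i,k}$ for $0\le i\le k$.
\end{lem}
\begin{proof}
In a nonzero term of \eqref{def} we have
$0\le P_1\le x_1\le1-2(s_1+\cdots+s_k)$. Hence $\bs=0$, $x=\om_i$ and $j=i$.
For these values $P_a=\min(a,i)-\max(0,a+i-k)\ge0$, so all the binomials equal
$1$.
\end{proof}

The next relation is the one used for $q$-supernomial coefficients in
\cite{SW}.

\begin{lem}\label{recl}
For $\la\in\Lambda_k$ and $1\le a<k$, the function $Y=\Phi_k$ satisfies
\begin{equation}\label{rec}
Y(\la+2\om_a)=Y(\la)+q^{(\la_a-\la_{a+1}+1)/2}\,Y(\la+\om_{a-1}+\om_{a+1}).
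\end{equation}
\end{lem}
\begin{proof}
We check \eqref{rec} for each $F_j$. Let $P_b,s_b$ be the numbers attached to
$\la$ and $x\in X_j(\la)$. In the term of $F_j(\la+2\om_a)$ indexed by $x$ we
expand the $a$-th binomial:
$$\bin{P_a+s_a+1}{P_a}=\bin{P_a+s_a}{P_a}+q^{s_a+1}\bin{P_a+s_a}{P_a-1}.$$
Rule \eqref{pascal} applies whenever the other binomials are nonzero, because
then $P_{a\pm1}\ge0$, and \eqref{xP} gives
$$2(P_a+s_a)=P_{a-1}+P_{a+1}+m_a+\eta_{a+1}-\eta_a\ge0.$$
The first summands add up to $F_j(\la)$. For the second ones put
$$y=x-\be_a+\be_{a+1},\qquad
\mu=\la+2\om_a-\be_a+\be_{a+1}=\la+\om_{a-1}+\om_{a+1}.$$
The map $x\mapsto y$ is a bijection $X_j(\la)\to X_j(\mu)$. Passing from
$(\la,x)$ to $(\mu,y)$ changes $(P_a,s_a)$ to $(P_a-1,s_a+1)$ and preserves
$(P_b,s_b)$ for $b\ne a$. Finally, by \eqref{xP},
$$\|x\|^2/4+s_a+1=\|y\|^2/4+(m_a+1)/2.$$
So the second summands add up to $q^{(m_a+1)/2}F_j(\mu)$.
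\end{proof}

\subsection{The value at infinity}
In this subsection we follow the method of \cite{CF}. For $n\ge0$ consider the
continuous $q$-Hermite polynomial $H_n$, which is symmetric, and its shift
$E_n$:
$$H_n(z)=\sum_{r=0}^n\bin nrz^{2r-n},\qquad
E_n(z)=q^{n/2}H_n(q^{1/2}z)=\sum_{r=0}^nq^r\bin nrz^{2r-n}.$$

\begin{lem}\label{herm}
Let $n\ge0$ and $\ve\in\Z$. Then\\
$a)$ $\bra H_n\ket=\delta_{n,0}$;\\
$b)$ $\bra fE_n\ket=\bra fH_n\ket$ for every symmetric $f\in R$;\\
$c)$ with congruences taken modulo $2$,
$$\theta_\ve H_n=\sum_{\substack{l\ge0\\ n-l\equiv\ve}}
\frac{q^{(n-l)^2/4}}{(q)_l}H_l,\qquad
z^{-1}\theta_\ve E_n=\sum_{\substack{l\ge0\\ n-l+1\equiv\ve}}
\frac{q^{(n-l+1)^2/4}}{(q)_l}E_l.$$
\end{lem}
\begin{proof}
$a)$ For odd $n$ the series $DH_n$ contains only odd powers of $z$. For $n=2l$
formula \eqref{qbin} gives
$$\bra H_{2l}\ket=\sum_r(-1)^{r-l}q^{(r-l)(r-l-1)/2}\bin{2l}r
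=(-1)^lq^{l(l+1)/2}\prod_{i=0}^{2l-1}(1-q^{i-l})=\delta_{l,0}.$$

$b)$ Put $H_{-1}=0$. From $(1-q^r)\bin nr=(1-q^n)\bin{n-1}{r-1}$ we get
\begin{equation}\label{HE}
H_n-E_n=(1-q^n)zH_{n-1},
\end{equation}
and it remains to apply \eqref{anti}.

$c)$ The second rule in \eqref{pascal} says that $H_{n+1}=zH_n+z^{-1}E_n$.
Together with \eqref{HE} this yields
\begin{equation}\label{three}
(z+z^{-1})H_n=H_{n+1}+(1-q^n)H_{n-1}.
\end{equation}
Put $S_n=\sum_{l\ge0}q^{(n-l)^2/4}H_l/(q)_l$. By \eqref{durfee}, the
coefficient of $z^c$ in $S_0$ is
$$\sum_{u-v=c}\frac{q^{(u+v)^2/4}}{(q)_u(q)_v}=\frac{q^{c^2/4}}{(q)_\infty},$$
so $S_0=\theta_0+\theta_1$. Using \eqref{three} and the equality
$l+(n-l+1)^2/4=n+(n-l-1)^2/4$, we find
\begin{align*}
(z+z^{-1})S_n&=\sum_{l\ge0}
\Bigl((1-q^l)q^{(n-l+1)^2/4}+q^{(n-l-1)^2/4}\Bigr)\frac{H_l}{(q)_l}\\
&=S_{n+1}+(1-q^n)S_{n-1}.
\end{align*}
This is the recursion \eqref{three}, whose last term vanishes for $n=0$. Hence
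$S_n=(\theta_0+\theta_1)H_n$ for all $n\ge0$. Separating the even and the odd
powers of $z$, we obtain the first formula.

Now write the first formula for $\ve+1$ and substitute $q^{1/2}z$ for $z$, that
is, multiply the coefficient of each $z^c$ by $q^{c/2}$. Since
$\theta_{\ve+1}(q^{1/2}z)=q^{-1/4}z^{-1}\theta_\ve(z)$, the result is the second
formula multiplied by $q^{-(2n+1)/4}$.
\end{proof}

\begin{prop}\label{infty}
For every $\la\in\Lambda_k$,
$$\sum_{j=0}^k\chi_{j,k}\sum_{x\in X_j(\la)}
\frac{q^{\|x\|^2/4}}{(q)_{P_1}\cdots(q)_{P_{k-1}}}
=\theta_{\la_1}\cdots\theta_{\la_k}.$$
\end{prop}
\begin{proof}
Up to a power of $q$, the right hand side is a product of $k$ level one
characters. It is therefore a combination of the $\chi_{j,k}$, and we compute
the coefficients by \eqref{coef}. Fix $j$ and put
$$T_a(n)=\bra z^{-\nu_a}\theta_{\la_1}\cdots\theta_{\la_a}E_n\ket,
\qquad 0\le a\le k,\ n\ge0.$$
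The required coefficient is $T_k(0)$. For $a\le k-j$ we have $\nu_a=0$, so by
Lemma \ref{herm} $b)$ we may replace $E_n$ by $H_n$ in $T_a(n)$. In particular
$T_0(n)=\delta_{n,0}$. Apply the first formula of Lemma \ref{herm} $c)$ if
$1\le a\le k-j$, and the second one if $a>k-j$. In both cases
$$T_a(n)=\sum_{\substack{l\ge0\\ n-l+\eta_a\equiv\la_a}}
\frac{q^{(n-l+\eta_a)^2/4}}{(q)_l}\,T_{a-1}(l).$$
We iterate this for $a=k,\ldots,1$, writing $n=P_a$ and $l=P_{a-1}$. The
process starts from $P_k=0$, and the factor $T_0(P_0)$ forces $P_0=0$. By
\eqref{xP}, the result is the sum over $X_j(\la)$ in the statement.
\end{proof}

\subsection{The splitting}
From now on $k=k_1+k_2$. For $\la\in\Lambda_k$ we write $\la=(\la',\la'')$,
where $\la'\in\Lambda_{k_1}$ consists of the first $k_1$ coordinates and
$\la''\in\Lambda_{k_2}$ of the last $k_2$.

\begin{theo}\label{main}
For every $\la\in\Lambda_k$,
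\begin{equation}\label{split}
\lim_{N\to\infty}\Phi_k(\la+2N\om_{k_1})=\Phi_{k_1}(\la')\,\Phi_{k_2}(\la'').
\end{equation}
\end{theo}
\begin{proof}
The limit exists by Subsection \ref{kostka}. Let $Y(\la)\in R$ be the
difference of the two sides, and let $I=\{1,\ldots,k-1\}\setminus\{k_1\}$.

By Lemma \ref{recl}, both sides of \eqref{split} satisfy \eqref{rec} for all
$a\in I$. For the left hand side this holds because $\la_a-\la_{a+1}$ is not
affected by adding $2N\om_{k_1}$. On the right hand side, for $a<k_1$ the
shifts in \eqref{rec} change only $\la'$, and we use the relation for
$\Phi_{k_1}$. For $a>k_1$ both shifts add $(2,\ldots,2)$ to $\la'$, which has no
effect by \eqref{period}, and we use the relation for $\Phi_{k_2}$ with the
index $a-k_1$.

Put $\rho=\sum_{a\in I}\om_a$, replace $\la$ by $\la+2M\rho$ and let
$M\to\infty$. Every remaining binomial $\bin{P+s}{P}$ on either side of
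\eqref{split} turns into $1/(q)_P$. By Proposition \ref{infty} for the levels
$k$, $k_1$ and $k_2$, both sides tend to $\theta_{\la_1}\cdots\theta_{\la_k}$.
Hence $Y(\la+2M\rho)\to0$.

Suppose that all the values of $Y$ are divisible by $q^e$. This is true for
$e=0$. Then \eqref{rec} shows that $Y(\la)\equiv Y(\la+2\om_a)$ modulo
$q^{e+1/2}$ for all $\la$ and all $a\in I$. So for each $\la$ and sufficiently
large $M$
$$Y(\la)\equiv Y(\la+2M\rho)\equiv0\pmod{q^{e+1/2}}.$$
By induction the values of $Y$ are divisible by every power of $q$, and $Y=0$.
\end{proof}

For $0\le i_1\le k_1$, $0\le i_2\le k_2$ and $N\ge1$ put
$$\bm(N)=\be_{i_1}+(2N-1)\be_{k_1}+\be_{k_1+i_2}.$$

\begin{cor}\label{appr}
For $0\le j\le k$ we have
$b^j_{i_1,i_2}(q)=\lim_{N\to\infty}\wt K^{(k)}_{j,\bm(N)}(q)$.
\end{cor}
\begin{proof}
The element $\la(N)\in\Lambda_k$ corresponding to $\bm(N)$ has
$\la(N)'=\om_{i_1}+(2N,\ldots,2N)$ and $\la(N)''=\om_{i_2}$. In particular
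$p(\bm(N))=i_1+i_2$. Theorem \ref{main} for $\la=\la(1)$, together with
\eqref{period} and Lemma \ref{init}, gives
$$\sum_{j=0}^k\chi_{j,k}\lim_{N\to\infty}F_j(\la(N))
=q^{(i_1+i_2)/4}\chi_{i_1,k_1}\chi_{i_2,k_2}.$$
Compare the coefficients of $\chi_{j,k}$, which are unique by \eqref{coef}.
\end{proof}

\section{Bosonic formula}
For completeness we include the standard computation. By \eqref{coef},
$b^j_{i_1,i_2}(q)$ is the coefficient of $z^j$ in
$(D\chi_{i_2,k_2})\chi_{i_1,k_1}$. We expand $D\chi_{i_2,k_2}$ by \eqref{WK} and
change $p$ to $-p$ in the terms with the plus sign. With
$n_\pm=2(k_2+2)p+j+1\pm(i_2+1)$ this gives
$$b^j_{i_1,i_2}(q)=\sum_{p\in\Z}q^{(k_2+2)p^2}
\Bigl(q^{-(i_2+1)p}\ch_qL_{i_1,k_1}^{n_-}
-q^{(i_2+1)p}\ch_qL_{i_1,k_1}^{n_+}\Bigr).$$
We now pass from $n_\pm$ to $n_\pm+2pk_1$ by means of \eqref{transl}. The power
of $q$ becomes
$$(k_2+2)p^2\pm(i_2+1)p-p(pk_1+n_\pm)=-(k+2)p^2-(j+1)p.$$
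In view of Corollary \ref{appr}, we have proved \eqref{B}.

\begin{theo}\label{bos}
Both $b^j_{i_1,i_2}(q)$ and $\lim_{N\to\infty}\wt K^{(k)}_{j,\bm(N)}(q)$ are
equal to
$$\sum_{p\in\Z}q^{-(k+2)p^2-(j+1)p}
\Bigl(\ch_qL_{i_1,k_1}^{2(k+2)p+j-i_2}
-\ch_qL_{i_1,k_1}^{2(k+2)p+j+i_2+2}\Bigr).$$
\end{theo}

\section{Fermionic formula}
Taking the limit in Corollary \ref{appr} term by term, we get
\begin{equation}\label{short}
b^j_{i_1,i_2}(q)=\sum_{x\in X_j(\la(N))}
\frac{q^{(\|x\|^2-i_1-i_2)/4}}{(q)_{P_{k_1}}}
\prod_{\substack{1\le a<k\\ a\ne k_1}}\bin{P_a+s_a}{s_a},
\end{equation}
where the right hand side does not depend on $N$. This is already a fermionic
formula, of the kind found in \cite{S}. It remains to express it in the
variables of \cite{F1}.

If $i_1+i_2-j$ is odd, the sum is empty and $b^j_{i_1,i_2}=0$. So let
$r=(i_1+i_2-j)/2$ be an integer. Below, the indices $a,b$ in sums run over
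$J=\{1,\ldots,k\}\setminus\{k_1\}$. The condition $2|\bs|=|\bm(N)|-j$ means that
$$s_{k_1}=N+\sigma,\qquad \sigma=\frac1{k_1}\Bigl(r-\sum_aas_a\Bigr).$$
Hence $X_j(\la(N))$ is parametrized by the integer vectors $(s_a)_{a\in J}$ with
$\sigma\in\Z$. As in Subsection \ref{kostka}, nonzero terms of \eqref{short}
have $s_a\ge0$ for all $a\in J$, and we may restore the factor
$\bin{P_k+s_k}{s_k}=1$.

Put $\bm^0=\be_{i_1}-\be_{k_1}+\be_{k_1+i_2}$ and, for $1\le a\le k$,
\begin{equation}\label{kg}
\kappa_a=\min(a,k_1),\qquad
g_a=(A\bm^0)_a=\min(a,i_1)-\kappa_a+\min(a,k_1+i_2).
\end{equation}
Then $\bm^0A\bm^0=i_1+i_2$, $g_{k_1}=i_1$ and
$\bm(N)-2\bs=\bm^0-2\sigma\be_{k_1}-2\sum_as_a\be_a$. Consequently
\begin{gather*}
P_a=g_a-\nu_a-2\kappa_a\sigma-2\sum_b\min(a,b)s_b,\qquad 1\le a\le k,\\
\frac{\|x\|^2-i_1-i_2}4=\sum_{a,b}\min(a,b)s_as_b-\sum_ag_as_a
+\sigma\Bigl(k_1\sigma-i_1+2\sum_a\kappa_as_a\Bigr).
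\end{gather*}
We substitute the value of $\sigma$. The constant term of the exponent is
$r(r-i_1)/k_1$, and that of $P_{k_1}$ is $i_1-\nu_{k_1}-2r=\min(j,k_2)-i_2$.
Collecting the remaining terms, we arrive at \eqref{F}.

\begin{theo}\label{ferm}
Let $r=(i_1+i_2-j)/2$ be an integer. Then both $b^j_{i_1,i_2}(q)$ and
$\lim_{N\to\infty}\wt K^{(k)}_{j,\bm(N)}(q)$ are equal to
$$q^{\gamma}\sum_{\bs}\frac{q^{\bs B\bs+\bu\bs}}{(q)_{n(\bs)}}
\prod_{a\in J}\bin{(C\bs+\bv)_a+s_a}{s_a}.$$
The sum is over $\bs\in\Z_{\ge0}^J$ with $\sum_aas_a\equiv r\pmod{k_1}$, and, in
the notation \eqref{kg},
\begin{align*}
\gamma&=\frac{(i_1+i_2-j)(i_2-i_1-j)}{4k_1},\\
n(\bs)&=\min(j,k_2)-i_2+2\sum_b(b-\kappa_b)s_b,\\
B_{a,b}&=\min(a,b)+\frac{ab-\kappa_ab-\kappa_ba}{k_1},\\
\bu_a&=-g_a+\frac{2r\kappa_a+a(j-i_2)}{k_1},\\
C_{a,b}&=\frac{2\kappa_ab}{k_1}-2\min(a,b),\\
\bv_a&=g_a-\frac{2r\kappa_a}{k_1}-\max(0,a-k+j).
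\end{align*}
\end{theo}

\begin{rem}
These are the matrices and vectors of \cite[Theorem 4.1]{F1}. The congruence is
not displayed in the arXiv version of that theorem, but it is implicit in the
derivation, since $s_{k_1}$ is an integer. It cannot be omitted. For $k_1=2$,
$k_2=1$ and $i_1=i_2=j=0$, the vector $(s_1,s_3)=(0,1)$ would contribute
$q^{3/2}/(q)_2$, whereas $b^0_{0,0}(q)$ contains only integer powers of $q$.
\end{rem}

\end{document}
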